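\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\ECT}{\mathsf{ECT_0}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\ThPi}{\mathbf{Th}_{\Pi_2}(\PA)}
\newcommand{\ID}{\mathbf{I}\Delta_1}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\rr}{\mathrel{\rho}}

\begin{document}
\title{A short proof that not all Kripke models of $\HA$\\ are locally $\PA$}
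\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kripke model of Heyting Arithmetic, $\HA$, is locally $\TT$ if the classical structure at each node satisfies $\TT$. Khaniki proved that a structure $\M$ is the root of a Kripke model of $\HA+\ECT$ (Extended Church's Thesis) iff it satisfies the $\Pi_2$ consequences of $\PA$. He deduced that a Kripke model of $\HA$ need not be locally $\PA$, or even locally $\ID$. We give a short proof of both statements. We embed $\M$ $\Sigma_1$-elementarily in a model $\N$ of $\PA$ and collect the sentences that are realized in $\N$ by an element of $\M$. This theory has the disjunction and existence properties by its very definition, so it is the theory of a Kripke model with root $\M$. The only theorem about realizability that the proof uses is soundness, and the failure of $\Delta_1$ induction is shown directly.
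\end{abstract}

\section{Introduction}
Heyting Arithmetic ($\HA$) is obtained from Peano Arithmetic ($\PA$) by keeping the axioms and passing to intuitionistic logic. A Kripke model of $\HA$ carries a classical structure $\M_k$ at each node $k$, and it is called \emph{locally} $\TT$ if all these structures satisfy the classical theory $\TT$. Forcing an induction axiom at $k$ is a different matter from satisfying it in $\M_k$, and in 1986 van Dalen, Mulder, Krabbe and Visser \cite{van} raised the following question.

\begin{problem}\label{p1}
Must a Kripke model of $\HA$ be locally $\PA$?
\end{problem}

The early results pointed to a positive answer. It holds for finite frames \cite{van}, for the frame $(\omega,\leq)$ by Wehmeier \cite{weh}, for rooted narrow trees by Ardeshir and Hesaam \cite{ah}, and for rooted semi-narrow trees by Mojtahedi \cite{moj}. Over an arbitrary frame, Friedman's conservation theorem \cite{fr} shows that each node satisfies $\ThPi$, the set of $\Pi_2$ consequences of $\PA$. Khaniki \cite{kh} settled the problem negatively in 2020 by proving the following.
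\begin{itemize}
\item[(A)] A structure $\M$ is the root of a Kripke model of $\HA+\ECT$ iff $\M\models\ThPi$.
\item[(B)] Some rooted Kripke model of $\HA+\ECT$ is not locally $\ID$.
\end{itemize}

Khaniki places the theory $\HA+\ECT+\Diag(\M)$ at the root, and the work lies in showing that it is consistent and has the disjunction and existence properties. A derivation from the diagram is turned into a theorem of $\HA+\ECT$, this theorem is realized by a numeral, the realizer is evaluated in $\M$, and the outcome is turned back into a derivation by Troelstra's characterization of realizability. For (B) he combines (A) with a model in which $\Sigma_1$ collection fails and with Slaman's theorem \cite{sl} that $\Delta_1$ induction implies this collection principle in the presence of exponentiation. A second construction in \cite{kh}, which covers other theories but fewer roots, rests on arithmetized provability and a formalized existence property. We know of no other solution of Problem \ref{p1}.

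In this paper we choose a theory for the root that needs none of this analysis of derivations. Take a $\Sigma_1$-elementary extension $\N\models\PA$ of $\M$, and let
\[
\Gamma(\M,\N)=\{\phi \mid \N\models e\rz\phi \text{ for some } e\in\M\},
\]
where $\rz$ is Kleene's realizability. The two structures divide the work. Realizability is evaluated in $\N$, which has the induction needed to realize the axioms. Realizers are taken from $\M$, so a realizer of $\exists x\,\phi(x)$ already contains a witness in $\M$. What is left to check is that applying one realizer to another does not lead out of $\M$, and this is $\Sigma_1$-elementarity (Theorem \ref{main}). Statement (A) follows (Corollary \ref{char}). For (B) we let $\M$ consist of the outputs of standard programs on one nonstandard input, and write down a $\Delta_1$ cut in it (Corollary \ref{counter}). The results we quote for this are the soundness of realizability, Kripke completeness and, for the easy direction of (A), Friedman's theorem. All three are also used in \cite{kh}.

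The ingredients have a history. Using realizability, and aiming at a theory with witnesses in $\M$, are Khaniki's ideas. The passage from such a theory to a Kripke model is standard, and we carry it out as he does, with Smory\'nski's collection operation \cite{sm}. Drawing realizers from a subalgebra is known as relative realizability and goes back to Kleene and Vesley \cite{kv}; see \cite{vo}. The structure used for (B) is that of Paris and Kirby \cite{pk}, and our cut is a direct substitute, in this special case, for the one in \cite{sl}. Our contribution is to apply relative realizability to the pair $\M\prec_1\N$.

The proof of (A) and (B) ends with Section \ref{s3}. Section \ref{s4} is a supplement. It adapts the argument to recover the exact theory of Khaniki's model, and it answers his question about the existence property for $\HA+\Diag(\M)$.

\section{Preliminaries}
\subsection{Arithmetical theories}
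As in \cite{kh}, the language $\LL$ has a symbol for each primitive recursive function. The axioms of $\HA$ and $\PA$ are those of Robinson Arithmetic, the defining equations of these functions, and induction for all $\LL$-formulas. We write $\vdash_i$ and $\vdash_c$ for intuitionistic and classical derivability. We count $\bot$ as atomic and read $\neg\phi$ as $\phi\to\bot$. The $\Sigma_1$ and $\Pi_2$ formulas are those of the form $\exists\vec y\,\theta$ and $\forall\vec x\,\exists\vec y\,\theta$ with $\theta$ quantifier-free. The theory $\ID$ has, in place of full induction, the universal closures of
\[
\forall z(\phi(z)\leftrightarrow\neg\psi(z))\wedge\phi(0)\wedge\forall z(\phi(z)\to\phi(z+1))\to\forall z\,\phi(z)
\]
for $\Sigma_1$ formulas $\phi,\psi$, which may have parameters.

For an $\LL$-structure $\M$, the language $\LL(\M)$ has a constant for each element of $\M$, and we identify the two. $\Diag(\M)$ is the set of atomic and negated atomic $\LL(\M)$-sentences true in $\M$. We write $\M\prec_1\N$ if $\M$ is a substructure of $\N$ and every $\Sigma_1$ sentence of $\LL(\M)$ true in $\N$ is true in $\M$. Recall that $\HA\vdash_i p\vee\neg p$ for atomic $p$.

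\begin{theorem}[{\cite{fr}}]\label{fried}
Every $\Pi_2$ sentence provable in $\PA$ is provable in $\HA$.
\end{theorem}

\subsection{Realizability}
Kleene's predicate $T(e,a,u)$, an atomic formula, says that $u$ is the halting computation of program $e$ on input $a$, and $U(u)$ is its output. $\HA$ proves that for given $e,a$ there is at most one such $u$. When there is one, we write $e\cdot a$ for $U(u)$. Let $j_1,j_2$ be the projections of a primitive recursive pairing function.

\begin{definition}\label{real}
The formula $e\rz\phi$ ($e$ \emph{realizes} $\phi$) is given by the following clauses.
\begin{enumerate}
\item $e\rz p:=p$ for atomic $p$.
\item $e\rz(\psi\wedge\eta):=j_1(e)\rz\psi\wedge j_2(e)\rz\eta$.
\item $e\rz(\psi\vee\eta):=(j_1(e)=0\wedge j_2(e)\rz\psi)\vee(j_1(e)\neq0\wedge j_2(e)\rz\eta)$.
\item $e\rz\exists x\,\psi(x):=j_2(e)\rz\psi(j_1(e))$.
\item $e\rz(\psi\to\eta):=\forall y\,(y\rz\psi\to\exists u\,(T(e,y,u)\wedge U(u)\rz\eta))$.
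\item $e\rz\forall x\,\psi(x):=\forall x\,\exists u\,(T(e,x,u)\wedge U(u)\rz\psi(x))$.
\end{enumerate}
\end{definition}

The schema $\ECT$ consists of the universal closures of
\[
\forall x(\phi(x)\to\exists y\,\psi(x,y))\to\exists e\,\forall x\,(\phi(x)\to\exists u\,(T(e,x,u)\wedge\psi(x,U(u)))),
\]
where $\phi$ has no $\vee$, and has $\exists$ only directly before atomic formulas. It enters the proof only through the soundness theorem.

\begin{theorem}[{\cite[Section 3.2]{tr73}, \cite[Section 1]{tr98}}]\label{sound}
If $\phi$ is an $\LL$-sentence and $\HA+\ECT\vdash_i\phi$, then $\HA\vdash_i\bar n\rz\phi$ for some $n\in\Nat$.
\end{theorem}

\subsection{Kripke models}
A Kripke model is a partial order with a structure $\M_k$ at each node $k$, such that $\M_k$ is a substructure of $\M_{k'}$ whenever $k\leq k'$. Forcing is defined as usual: atomic sentences, $\wedge$, $\vee$ and $\exists$ are evaluated at the node itself, while $\to$ and $\forall$ refer to all nodes $k'\geq k$. Forcing persists upwards, and a quantifier-free sentence is forced at $k$ iff it is true in $\M_k$.

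We use strong completeness \cite[Chapter 2]{tv} in this form: if $\Gamma\supseteq\HA$ is a set of $\LL(\M)$-sentences and $\Gamma\nvdash_i\phi$, then some rooted Kripke model forces $\Gamma$ and does not force $\phi$. Equality can be interpreted as identity here because it is decidable in $\HA$.

\begin{definition}
A set $\Gamma$ of $\LL(\M)$-sentences is \emph{saturated over} $\M$ if:
\begin{itemize}
\item[(S1)] $\Gamma$ contains $\HA$ and is closed under $\vdash_i$;
\item[(S2)] an atomic sentence belongs to $\Gamma$ iff it is true in $\M$;
\item[(S3)] if $\psi\vee\eta\in\Gamma$, then $\psi\in\Gamma$ or $\eta\in\Gamma$;
\item[(S4)] if $\exists x\,\psi(x)\in\Gamma$, then $\psi(a)\in\Gamma$ for some $a\in\M$.
\end{itemize}
\end{definition}

Such a set contains $\Diag(\M)$, as one sees by applying (S2) and (S3) to $p\vee\neg p$. The next lemma is the familiar truth lemma for saturated theories. We include the proof, which is also the last step in \cite{kh}.

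\begin{lemma}\label{root}
If $\Gamma$ is saturated over $\M$, then there is a Kripke model with root $r$ such that $\M_r=\M$ and the $\LL(\M)$-sentences forced at $r$ are exactly those in $\Gamma$.
\end{lemma}
\begin{proof}
For each sentence $\phi\notin\Gamma$ choose a rooted model $\K_\phi$ that forces $\Gamma$ but not $\phi$. As $\Diag(\M)\subseteq\Gamma$, we may take $\M$ to be a substructure of its root. Place the models $\K_\phi$ side by side and add a root $r$ carrying $\M$. By persistence, $r\Vdash\phi$ implies $\phi\in\Gamma$.

We prove the converse by induction on $\phi\in\Gamma$. The cases of atoms, $\wedge$, $\vee$ and $\exists$ follow from (S1)--(S4). For $\to$ and $\forall$ only the node $r$ needs attention, since all other nodes force $\Gamma$. If $\psi\to\eta\in\Gamma$ and $r\Vdash\psi$, then $\psi\in\Gamma$, so $\eta\in\Gamma$ and $r\Vdash\eta$. If $\forall x\,\psi(x)\in\Gamma$ and $a\in\M$, then $\psi(a)\in\Gamma$, so $r\Vdash\psi(a)$.
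\end{proof}

\section{Kripke models from relative realizability}\label{s3}
\subsection{The model construction}
The whole construction is contained in the following theorem.

\begin{theorem}\label{main}
Let $\M\prec_1\N\models\PA$, and let $\Gamma=\Gamma(\M,\N)$ be the set of $\LL(\M)$-sentences $\phi$ such that $\N\models e\rz\phi$ for some $e\in\M$. Then $\Gamma$ is saturated over $\M$ and contains $\HA+\ECT$.
\end{theorem}
\begin{proof}
Since $\M$ is a substructure of $\N$, it agrees with $\N$ on atomic sentences and is closed under $j_1$ and $j_2$. So (S2), (S3) and (S4) are clauses 1, 3 and 4 of Definition \ref{real}.

If $e,a\in\M$ and $e\cdot a$ is defined in $\N$, then its unique computation lies in $\M$, because $\M\prec_1\N$. Hence $e\cdot a\in\M$. By clauses 5 and 6, $\Gamma$ is therefore closed under modus ponens and under instantiation of $\forall$ by elements of $\M$. By Theorem \ref{sound}, $\Gamma$ contains every $\LL$-sentence provable in $\HA+\ECT$, since standard numbers belong to $\M$.

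Now (S1) follows. If $\gamma_1,\dots,\gamma_k\in\Gamma$ derive $\phi$, replace the constants from $\M$ in $\gamma_1\to(\cdots\to(\gamma_k\to\phi))$ by variables and take the universal closure. This $\LL$-sentence is logically provable, so it is in $\Gamma$. Instantiation and modus ponens give $\phi\in\Gamma$.
\end{proof}

A routine compactness argument supplies $\N$.

\begin{lemma}\label{ext}
If $\M\models\ThPi$, then $\M\prec_1\N$ for some $\N\models\PA$.
\end{lemma}
\begin{proof}
It suffices to find a model of $\PA$ together with all universal $\LL(\M)$-sentences true in $\M$. If there is none, then $\PA$ refutes a single such sentence $\forall\vec y\,\theta(\vec a,\vec y)$. The constants $\vec a$ do not occur in $\PA$, so $\PA\vdash_c\forall\vec x\,\exists\vec y\,\neg\theta(\vec x,\vec y)$. This $\Pi_2$ sentence is false in $\M$, a contradiction.
\end{proof}

\begin{corollary}\label{char}
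For every $\LL$-structure $\M$ the following are equivalent:
\begin{enumerate}
\item $\M\models\ThPi$.
\item $\M$ is the structure at the root of a Kripke model of $\HA+\ECT$.
\item $\M$ is the structure at the root of a Kripke model of $\HA$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{ext}, Theorem \ref{main} and Lemma \ref{root} show that 1 implies 2, and 2 trivially implies 3. Assume 3, and let $\forall\vec x\,\exists\vec y\,\theta$ be in $\ThPi$. The root forces this sentence by Theorem \ref{fried}. So for each $\vec a\in\M$ there is $\vec b\in\M$ such that the quantifier-free sentence $\theta(\vec a,\vec b)$ is forced at the root, and hence true in $\M$.
\end{proof}

\subsection{The counterexample}\label{s32}
Fix a proper elementary extension $\N$ of $\Nat$ and a nonstandard $c\in\N$. Let
\[
\M_c=\{n\cdot c\mid n\in\Nat\text{ and }n\cdot c\text{ is defined in }\N\},
\]
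the set of outputs of standard programs on input $c$. It contains $c$.

\begin{lemma}\label{hull}
$\M_c\prec_1\N$.
\end{lemma}
\begin{proof}
Let $a_i=n_i\cdot c$ for $1\leq i\leq k$, and suppose $\N\models\exists y\,\theta(\vec a,y)$ with $\theta$ quantifier-free. Let $n$ be a standard program that, on input $x$, computes $n_1\cdot x,\dots,n_k\cdot x$ and then searches for the least $y$ satisfying $\theta$ with these values. It behaves in the same way in $\N$, by elementarity, so $n\cdot c$ is a witness in $\M_c$. Taking $\theta$ to be $y=f(\vec a)$ shows that $\M_c$ is a substructure. The general case then gives $\M_c\prec_1\N$, as pairing contracts a block of existential quantifiers to one.
\end{proof}

This already answers Problem \ref{p1}: by Theorem \ref{main} and Lemma \ref{root}, $\M_c$ is the root of a Kripke model of $\HA$, and the formula $\exists z\,\forall e<x\,\neg(e\cdot c=z)$ defines the standard numbers in $\M_c$. To refute $\Delta_1$ induction, we use Cantor's nested intervals to avoid all the outputs.

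\begin{lemma}\label{cut}
$\M_c\not\models\ID$.
\end{lemma}
\begin{proof}
For $x,s\in\Nat$ define an interval of integers $I(x,s)=[\alpha(x,s),\beta(x,s)]$ by recursion on $s$, starting with $I(x,0)=[1,2^x]$. If $T(e,x,s)$ holds for some $e<x$, let $I(x,s+1)$ be the lower half of $I(x,s)$, unless that half contains $U(s)$, in which case take the upper half. Otherwise let $I(x,s+1)=I(x,s)$. Each $e<x$ has at most one computation on input $x$. So there are at most $x$ halvings, all of them can be carried out, and the intervals are nested and nonempty. The functions $\alpha,\beta$ are primitive recursive, and the following hold for all values of the variables in $\Nat$, hence in $\N$:
\begin{gather}
\alpha(x,s)\leq\beta(x,t),\label{e1}\\
e<x\wedge T(e,x,s)\to U(s)<\alpha(x,s+1)\vee\beta(x,s+1)<U(s).\label{e2}
\end{gather}
Consider the $\Sigma_1$ formulas
\[
\phi(z):=\exists s\,(z<\alpha(c,s)),\qquad\psi(z):=\exists t\,(\beta(c,t)<z).
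\]
For $z\in\M_c$ they have the same truth values in $\M_c$ and in $\N$. Each $z\in\M_c$ is $n\cdot c$ for some standard $n<c$, so it satisfies one of them by (\ref{e2}), and only one by (\ref{e1}). Thus $\M_c\models\forall z(\phi(z)\leftrightarrow\neg\psi(z))$.

We have $\phi(0)$, since $\alpha(c,0)=1$. If $z\in\M_c$ and $z<\alpha(c,s)$, then $z+1\leq\beta(c,t)$ for all $t$ by (\ref{e1}). So $\psi(z+1)$ fails and $\phi(z+1)$ holds. But $\phi(\beta(c,0))$ is false, again by (\ref{e1}). Hence induction for $\phi$ fails in $\M_c$.
\end{proof}

\begin{corollary}\label{counter}
Some rooted Kripke model of $\HA+\ECT$ is not locally $\ID$, and in particular is not locally $\PA$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} and Lemma \ref{root} to $\M_c\prec_1\N$, and use Lemma \ref{cut}.
\end{proof}

\section{On the theory forced at the root}\label{s4}
The theory $\Gamma(\M,\N)$ depends on $\N$, whereas Khaniki's model forces only what is derivable from $\HA+\ECT+\Diag(\M)$ \cite[Theorems 3.5 and 3.8]{kh}. We get this too if we replace truth in $\N$ by provability, which brings the argument closer to his. The same proof works for $\HA$ alone.

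If $\TT=\HA+\ECT$, let $\rho$ be $\mathbf r$. If $\TT=\HA$, let $\rho$ be \emph{realizability with truth}, which is defined by adding the conjunct $\psi\to\eta$ to clause 5 of Definition \ref{real}. In both cases the following hold \cite[Section 1]{tr98}:
\begin{itemize}
\item[(a)] if $\TT\vdash_i\phi$ for an $\LL$-sentence $\phi$, then $\HA\vdash_i\bar n\rr\phi$ for some $n\in\Nat$;
\item[(b)] $\TT\vdash_i (x\rr\phi)\to\phi$ for every $\LL$-formula $\phi$.
\end{itemize}

\begin{theorem}\label{exact}
Let $\TT$ be $\HA+\ECT$ or $\HA$, and let $\M\models\ThPi$. The set of intuitionistic consequences of $\TT+\Diag(\M)$ is saturated over $\M$. Hence some Kripke model with root $\M$ forces exactly these $\LL(\M)$-sentences.
\end{theorem}
\begin{proof}
Let $\DD=\HA+\Diag(\M)$, and take $\N\models\DD$ from Lemma \ref{ext}. Let $\Gamma$ be the set of $\LL(\M)$-sentences $\phi$ such that $\DD\vdash_i e\rr\phi$ for some $e\in\M$. Conditions (S2)--(S4) hold because $\DD$ is true in $\N$, evaluates $j_1(e)$ and $j_2(e)$, and decides $j_1(e)=0$.

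Suppose $e,a\in\M$ and $\DD\vdash_i\exists u\,(T(e,a,u)\wedge U(u)\rr\eta)$. The computation $u$ exists in $\N$, so it lies in $\M$. Then $T(e,a,u)$ and $U(u)=b$ are in $\Diag(\M)$ for some $b\in\M$, and uniqueness of computations gives $\DD\vdash_i b\rr\eta$. So $\Gamma$ is closed under modus ponens and instantiation. By (a) it contains the theorems of $\TT$, and (S1) follows as in Theorem \ref{main}.

Thus $\Gamma$ is saturated over $\M$ and contains every consequence of $\TT+\Diag(\M)$. By (b) it contains nothing else. Now apply Lemma \ref{root}.
\end{proof}

The case $\TT=\HA$ gives a positive answer to \cite[Problem 5.1]{kh}. It also yields \cite[Corollary 3.20]{kh} without arithmetized provability.

\begin{corollary}
Some rooted Kripke model that is not locally $\ID$ forces exactly the $\LL$-sentences provable in $\HA$.
\end{corollary}
\begin{proof}
With $\M_c\prec_1\N$ as in Section \ref{s32}, we have $\M_c\models\ThPi$, so Theorem \ref{exact} applies. If an $\LL$-sentence $\phi$ follows from $\HA+\Diag(\M_c)$, then $\HA\vdash_i\exists\vec x\,\delta(\vec x)\to\phi$ for a quantifier-free $\delta$ that is satisfiable in $\M_c$. The sentence $\exists\vec x\,\delta(\vec x)$ is true in $\N$ and hence in $\Nat$, so $\HA$ proves it. Therefore $\HA\vdash_i\phi$.
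\end{proof}

\section{Concluding remarks and open problems}
In Theorem \ref{main} a standard realizer only has to be verified in $\PA$. Every instance of Markov's principle $\MP$ has such a realizer, given by unbounded search \cite[Section 3.2]{tr73}. So $\Gamma(\M,\N)$ contains $\MP$, and Corollaries \ref{char} and \ref{counter} hold for $\HA+\ECT+\MP$ as well.

We have not treated two separate results of \cite{kh}: the sufficient condition for roots of models of general recursively enumerable theories, and the transfer of the counterexample to the binary tree. Our proof also leaves the shape of the frame to the completeness theorem, so it does not bear on the following question from that paper.

\begin{problem}
Over which rooted trees is every Kripke model of $\HA$ locally $\PA$?
\end{problem}

\end{document}
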